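\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\ov}{\overline v}
\newcommand{\LL}{\mathcal L}

\title{A Short Proof of a Slightly Supercritical Regularity Criterion for Axisymmetric Solutions to the Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Seregin's slightly supercritical condition for local regularity of axially symmetric suitable weak solutions. The condition is imposed at one point only, and the exponent $1/224$ in it is raised to $1/9$. The only results on Navier-Stokes regularity used without proof are those of the Caffarelli-Kohn-Nirenberg theory.
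\end{abstract}

\section{Introduction}

This note concerns a theorem of G.~Seregin \cite{Ser22}: an axially symmetric flow has no singularity at a point where its scaled meridional velocity grows no faster than a small power of a double logarithm. Our aim is to prove it by simple means.

We work with the system
\begin{equation}\label{NSE}
\partial_tv+v\cdot\nabla v-\Delta v=-\nabla q,\qquad {\rm div}\,v=0
\end{equation}
in $Q=\mathcal C(1)\times]-1,0[$, where $\mathcal C(R)=\{x:\,r<R,\ |x_3|<R\}$ and $r=(x_1^2+x_2^2)^{1/2}$. For $z_0=(x_0,t_0)$, we put $Q(z_0,R)=B(x_0,R)\times]t_0-R^2,t_0[$, where $B(x_0,R)$ is a ball, and $Q(R)=Q(0,R)$.

\begin{definition}
The pair $v$, $q$ is a suitable weak solution in $Q$ if $v\in L_{2,\infty}(Q)$, $\nabla v\in L_2(Q)$, $q\in L_{3/2}(Q)$, system \eqref{NSE} holds in distributions, and
$$\int\varphi|v|^2(x,t)\,dx+2\int_{-1}^t\!\int\varphi|\nabla v|^2\leq\int_{-1}^t\!\int\Big[|v|^2(\partial_t\varphi+\Delta\varphi)+(|v|^2+2q)\,v\cdot\nabla\varphi\Big]$$
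for a.a.\ $t$ and all smooth $\varphi\geq0$ vanishing near the parabolic boundary of $Q$. A point $z_0$ is regular if $v\in L_\infty(Q(z_0,R))$ for some $R>0$.
\end{definition}

Axial symmetry means that $q$ and the components of $v=v_re_r+v_\theta e_\theta+v_3e_3$ do not depend on the angle $\theta$. We write
$$\ov=v_re_r+v_3e_3,\qquad\sigma=rv_\theta,\qquad\omega={\rm curl}\,v,\qquad\Gamma=\omega_\theta/r.$$

Regularity in the case $\sigma=0$ goes back to \cite{Lad} and \cite{UY}. Type I singularities were excluded in \cite{CSTY}, \cite{KNSS}, \cite{SS}, \cite{LZ11}, and \cite{Ser20}, and a slightly supercritical condition was given in \cite{Pan}. The main theorem of \cite{Ser22} states that $z=0$ is regular if
\begin{equation}\label{Seregin}
f(R)+M(R)\leq c_*\ln^\alpha\ln^{\frac12}(1/R),\qquad0<\alpha\leq\frac1{224},
\end{equation}
for small $R$. Here, $M(R)=R^{-1/2}\|\ov\|_{10/3,\,\mathcal C(R)\times]-R^2,0[}$, and $f(R)\geq0$ is a second integral quantity, which we shall not need. Let
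$$K(R)=1+\Big(\frac1{R^2}\int_{Q(R)}|\ov|^3dz\Big)^{\frac13}.$$
By H\"older's inequality, $K(R)\leq1+cM(R)$. Hence, the following statement contains the theorem of \cite{Ser22}.

\begin{theorem}\label{main}
Let $v$ and $q$ be an axially symmetric suitable weak solution in $Q$. Suppose that, for some constant $c_*$ and all sufficiently small $R>0$,
\begin{equation}\label{hyp}
K(R)\leq c_*\ln^{\frac19}\ln(1/R).
\end{equation}
Then $z=0$ is a regular point of $v$.
\end{theorem}

The theorem will be deduced from two propositions. In both, $v$ and $q$ are an axially symmetric suitable weak solution in $Q(1)$.

\begin{pro}\label{decay}
For $0<R\leq1/4$, the quantity $\Sigma(R)=\sup_{Q(R)}|\sigma|$ is finite, and
$$\Sigma^2(R/4)\leq\big(1-\exp(-cK^{\frac{17}2}(R))\big)\,\Sigma^2(R).$$
\end{pro}

\begin{pro}\label{small}
There is an absolute constant $m$ such that, if $G\geq2$,
$$\int_{Q(1)}\big(|v|^3+|q|^{\frac32}\big)dz\leq G,\qquad\mbox{and}\qquad\sup_{Q(1)}|\sigma|\leq G^{-m},$$
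then $|v|\leq cG^{16}$ in $Q(1/16)$.
\end{pro}

Statements of both kinds are known. Decay of $\sigma$ was obtained through Harnack type inequalities by Seregin \cite{Ser21} and by Chen, Tsai, and Zhang \cite{CTZ}. The passage to regularity in \cite{Ser22} rests on coupled energy estimates for $\omega_r/r$ and $\omega_\theta/r$, as developed in \cite{CFZ}, \cite{LZ17}, and \cite{Wei}. That argument uses decay of $\sigma$ with respect to $r$ along a segment of the axis, whereas a condition at the origin directly gives decay only with respect to the distance to the origin.

The closest work to ours is that of Lei and Ren \cite{LR}, who dealt with this difficulty and proved a one-point criterion in terms of the scaled dissipation. They construct quantitative intervals of regularity, use them to localise the coupled estimates, and obtain a small swirl criterion. Its smallness threshold is much better than ours; see \cite{Pal} for a further improvement. We take from \cite{LR} the division of the proof into the two propositions, and the plan of choosing a good boundary by means of the dissipation.

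Let us explain where the present proof is simpler.

For Proposition \ref{decay}, we test the equation for $-\ln(1-\sigma^2/\lambda^2)$ with the weight $r^{-1/2}$ and use Hardy's inequality. The logarithm is the classical device of Nash and Moser, applied to $\sigma$ in \cite{CSTY}, \cite{LZ11}, and \cite{CTZ}. The weight makes it unnecessary to find a set on which $\sigma$ stays away from its extremum, or to propagate such information in time.

For Proposition \ref{small}, we need neither intervals of regularity nor the coupled estimates. The one-dimensional maximal theorem provides a cylinder whose scaled energies stay bounded, though not small, up to its boundary. Inside it, a continuity argument allows us to assume that $v$ is bounded. The swirl is then a small force in the equation for $\Gamma$, and we can argue as for flows without swirl. A single local maximum estimate serves for both $\sigma$ and $\Gamma$. Related ideas occur elsewhere: maximal functions of the dissipation are used to control all scales at once in \cite{Yang}, the velocity is weighted by the distance to the boundary in \cite{SS}, and the swirl term disappears from the equation for $\Gamma$ in the blowup limits of \cite{CIV}.

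We close with notation. The letter $c$ stands for positive absolute constants, and $C$ for constants that may depend on the solution or on parameters. The norm of $L_p(D)$ is $\|\cdot\|_{p,D}$, and the same symbol is used for $p<1$. Rescaling means passing to $Rv(Rx,R^2t)$ and $R^2q(Rx,R^2t)$; it preserves the axis, the symmetry, and the size of $\sigma$. The lemmas below apply to any rescaled solution and to cylinders in its domain, whose centres need not lie on the axis.

\section{Auxiliary Facts}

We use the scale-invariant quantities
$$A(z_0,R)=\mathop{\rm ess\,sup}_{t_0-R^2<t<t_0}\frac1R\int_{B(x_0,R)}|v|^2dx,\qquad E(z_0,R)=\frac1R\int_{Q(z_0,R)}|\nabla v|^2dz,$$
$$F(z_0,R)=\frac1{R^2}\int_{Q(z_0,R)}\big(|v|^3+|q|^{\frac32}\big)dz,\qquad H(z_0,R)=\frac1{R^2}\int_{Q(z_0,R)}|v-[v]|^3dz,$$
where $[v](t)$ is the mean value of $v$ over $B(x_0,R)$. A fixed centre is omitted. We quote two facts from \cite{CKN}, \cite{Lin}, and \cite{LS}; for the higher derivatives, see \cite[Lemma 2.2]{ESS}.

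\begin{itemize}
\item[(P1)] There is an absolute $\varepsilon_*>0$ such that, if $F(z_0,R)<\varepsilon_*$, then each $\nabla^kv$, $k\geq0$, is continuous in the closure of $Q(z_0,R/2)$, and $|\nabla^kv|\leq C(k)R^{-k-1}$ there.
\item[(P2)] All spatial derivatives of $v$ are continuous outside a relatively closed set $S$ of zero one-dimensional parabolic Hausdorff measure. It consists of the points in no neighbourhood of which $v$ is bounded.
\end{itemize}

Since $S$ is invariant under rotations, it lies on the axis. Also, $v(\cdot,t)$ is smooth for a.a.\ $t$. The next lemma is standard; compare \cite[Section 2]{LR}.

\begin{lemma}\label{scaled}
There is an absolute number $0<\kappa\leq1/4$ such that
\begin{gather}
A(R/2)+E(R/2)\leq c(1+F(R)),\label{energy}\\
F(\kappa R)\leq\tfrac14F(R)+cH(R/2),\label{iter}\\
H(R)\leq c\min\Big\{\frac1{R^2}\int_{Q(z_0,R)}|v|^3dz,\ A^{\frac12}(R)E(R)\Big\}.\label{H}
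\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{energy} is the local energy inequality combined with Young's inequality. In $B(x_0,R/2)$, write $v=(v-[v])+[v]$ and $q=q_1+q_2$, where $q_1$ is the Calder\'on-Zygmund solution of $-\Delta q_1={\rm div\,div}\,((v-[v])\otimes(v-[v]))$ with the tensor extended by zero. Then $\int|q_1|^{3/2}dx\leq c\int|v-[v]|^3dx$. The functions $[v]$ and $q_2$ are harmonic in $x$, so the integrals of $|[v]|^3$ and $|q_2|^{3/2}$ over $B(x_0,\kappa R)$ are at most $c\kappa^3$ times those over $B(x_0,R/2)$. Thus $F(\kappa R)\leq c\kappa F(R)+c\kappa^{-2}H(R/2)$, and \eqref{iter} holds for small $\kappa$. The first bound in \eqref{H} is clear. The second follows from
$$\int|v-[v]|^3dx\leq\|v-[v]\|_2\|v-[v]\|_4^2\leq cR^{\frac12}\|v\|_2\|\nabla v\|_2^2,$$
all norms being taken over $B(x_0,R)$.
\end{proof}

\begin{lemma}\label{bounded}
{\rm(i)} Regular points do not belong to $S$.

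{\rm(ii)} There is an absolute $n\geq1$ such that, if $N\geq2$, $F(z_0,1)\leq N$, and $|v|\leq N$ in $Q(z_0,1)$, then $|\nabla^kv|\leq N^n$ in $Q(z_0,3/4)$ for $k\leq3$.
\end{lemma}

\begin{proof}
If $|v|\leq N$ in $Q(z,R)$, then \eqref{iter}, \eqref{H}, and induction give
$$F(z,\kappa^jR)\leq2^{-j}\big(F(z,R)+cN^3R^3\big).$$
This is less than $\varepsilon_*$ for large $j$. For an interior point $z$, the strict inequality survives a small shift of the cylinder forward in time, so (P1) proves (i). For (ii), take $z\in Q(z_0,3/4)$ and $R=1/4$. Then some $j\leq c\ln N$ suffices, and (P1) gives $|\nabla^kv(z)|\leq c\kappa^{-4j}\leq N^n$.
\end{proof}

An axially symmetric field $a$ satisfies $a_\theta/r=-e_r\cdot(e_\theta\cdot\nabla)a$. The vectors $e_r$ and $e_\theta$ are constant on meridional half-planes, and so
\begin{equation}\label{pointwise}
|\nabla a_\theta|\leq|\nabla a|,\qquad|a_\theta/r|\leq|\nabla a|,\qquad|\nabla(a_\theta/r)|\leq|\nabla^2a|.
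\end{equation}
In particular, $|\nabla\sigma|\leq2r|\nabla v|$. Away from the axis, the well-known equations
\begin{equation}\label{eqs}
\LL_+\sigma=0,\qquad\LL_-\Gamma=\partial_3\Big(\frac{v_\theta}r\Big)^2,\qquad\LL_\pm:=\partial_t+\ov\cdot\nabla-\Delta\pm\frac2r\partial_r,
\end{equation}
hold in the classical sense. We need the usual De Giorgi estimate for these operators, with an explicit dependence on the drift; compare \cite{Ser20} and \cite{CTZ}.

\begin{lemma}\label{max}
Let $K\geq1+\|\ov\|_{3,Q(z_0,1/2)}$. Suppose that, in $Q(z_0,1/2)\cap\{r>0\}$, a function $u$ is $C^2$ in $x$ and $C^1$ in $t$, and that one of the following holds there:
\begin{itemize}
\item[{\rm(a)}] $\LL_+u\leq0$, $|u|\leq Cr|v|$, and $\nabla u\in L_2$;
\item[{\rm(b)}] $\LL_-u\leq0$, and $u$ and $\nabla u$ are bounded.
\end{itemize}
Then, for $0<p\leq2$,
$$\sup_{Q(z_0,1/4)}u\leq C(p)K^{\frac{15}p}\|u_+\|_{p,Q(z_0,1/2)}.$$
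\end{lemma}

\begin{proof}
Write $Q_s=Q(z_0,s)$. Let $1/4\leq s<s'\leq1/2$ and $h=s'-s$. Take $0\leq\varphi\leq1$, equal to $1$ in $Q_s$ and vanishing near the parabolic boundary of $Q_{s'}$, with $|\nabla\varphi|+|\partial_t\varphi|\leq c/h$. Take also $\chi=\chi_\delta(r)$, equal to $0$ for $r<\delta$ and to $1$ for $r>2\delta$, with $0\leq\chi'\leq4/r$. For $k\geq0$ and $y=(u-k)_+$, multiplication of the inequality by $2y\varphi^2\chi$ gives
\begin{multline*}
\int y^2\varphi^2\chi\,dx\Big|_t+2\int^t\!\!\int|\nabla y|^2\varphi^2\chi\\
\leq\int^t\!\!\int\Big[y^2\Big(\partial_t+\ov\cdot\nabla\pm\frac2r\partial_r\Big)(\varphi^2\chi)-2y\nabla y\cdot\nabla(\varphi^2\chi)\Big].
\end{multline*}
The terms containing $\chi'$ are supported in $\{\delta\leq r\leq2\delta\}$. They are bounded by multiples of $u^2|v|/r$, $|u||\nabla u|/r$, and $u^2/r^2$. In case (a), all three functions are integrable. In case (b), the first two are integrable and the third term is non-positive. So, letting $\delta\to0$, we may replace $\chi$ by $1$.

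The remaining singular term is controlled by the identity ${\rm div}\,e_r=1/r$:
$$\int\frac{y^2\varphi}r\,dx=-\int\partial_r(y^2\varphi)\,dx\leq\int\big(2y\varphi|\nabla y|+y^2|\nabla\varphi|\big)dx.$$
Young's and H\"older's inequalities now yield
$$\sup_t\int y^2\varphi^2dx+\int|\nabla(y\varphi)|^2dz\leq\frac c{h^2}\int_{Q_{s'}}(1+|\ov|)y^2dz\leq\frac{cK}{h^2}\|y\|^2_{3,Q_{s'}}.$$
By the parabolic embedding, $\|y\|_{10/3,Q_s}\leq ch^{-1}K^{1/2}\|y\|_{3,Q_{s'}}$.

Apply this with the radii $s_j=s+2^{-j}h$ and the levels $k_j=(1-2^{-j})k$. For $Y_j=\int_{Q_{s_j}}(u-k_j)_+^3dz$, H\"older's and Chebyshev's inequalities give
$$Y_{j+1}\leq c\,8^jh^{-3}K^{\frac32}Y_j\,\big|Q_{s_j}\cap\{u>k_{j+1}\}\big|^{\frac1{10}}\leq c\,16^jh^{-3}K^{\frac32}k^{-\frac3{10}}Y_j^{\frac{11}{10}}.$$
Hence, $Y_j\to0$ if $k>cK^5h^{-10}Y_0^{1/3}$ with $c$ large. Thus $U(s)=\sup_{Q_s}u_+$ is finite for $s<1/2$, and, for $s<s'\leq3/8$,
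$$U(s)\leq cK^5h^{-10}\|u_+\|_{3,Q_{s'}}\leq\tfrac12U(s')+C(p)K^{\frac{15}p}h^{-\frac{30}p}\|u_+\|_{p,Q_{1/2}}.$$
Iterating this inequality along radii that increase geometrically from $1/4$ to $3/8$ removes the first term on the right; see \cite[Chapter V, Lemma 3.1]{Gia}.
\end{proof}

\section{Proof of Proposition \ref{decay}}

Lemma \ref{max}(a) with $u=\pm\sigma$ shows that $\Sigma(1/4)<\infty$. After rescaling, we may assume that $R=1$ and $\Sigma(1)<\infty$. Put $K=K(1)$, fix $\lambda>\Sigma(1)$, and let
$$w=\Psi(\sigma),\qquad\Psi(s)=-\ln(1-s^2/\lambda^2).$$
Since $\Psi''\geq(\Psi')^2$, we have, for $r>0$,
\begin{equation}\label{w}
\LL_+w+|\nabla w|^2\leq0.
\end{equation}
Moreover, $0\leq w\leq Cr|v|$ and $|\nabla w|\leq Cr|\nabla v|$. These two constants depend on $\lambda$, but they are used only to justify the calculations.

Choose a fixed cut-off function $0\leq\varphi\leq1$ that equals $1$ in $Q(1/2)$, vanishes near the parabolic boundary of $Q(1)$, and satisfies $\partial_r\varphi\leq0$. Set
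$$I=\int_{Q(1)}|\nabla w|^2\varphi^2r^{-\frac12}dz,\qquad X=\int_{Q(1)}w^2\varphi^2r^{-\frac52}dz,$$
and note that $I<\infty$. For a.a.\ $t$, the field $v(\cdot,t)$ is smooth, so that $w=O(r^4)$. For such $t$, and for $g=w$ or $g=w^2$, integration by parts in $r$ gives
\begin{equation}\label{Hardy}
\int\partial_rg\,\varphi^2r^{-\frac32}dx\geq\frac12\int g\,\varphi^2r^{-\frac52}dx\geq0.
\end{equation}
Taking $g=w^2$ and applying the Cauchy-Schwarz inequality, we obtain Hardy's inequality $X\leq16I$.

Now multiply \eqref{w} by $\varphi^2r^{-1/2}\chi_\delta$, with $\chi_\delta$ as above, and integrate by parts in the terms $\partial_tw$ and $\Delta w$ only. The term at the final time is non-negative and is dropped. The single term containing $\chi_\delta'$ is at most $C\int_{\{r<2\delta\}}|\nabla v|r^{-1/2}dz$, which tends to zero. In the limit,
$$I+\frac32\int_{Q(1)}\partial_rw\,\varphi^2r^{-\frac32}dz\leq\int_{Q(1)}\big(w\,\partial_t\varphi^2-\nabla w\cdot\nabla\varphi^2-\varphi^2\,\ov\cdot\nabla w\big)r^{-\frac12}dz.$$
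The second term on the left is non-negative by \eqref{Hardy} with $g=w$. Since $r^{-1/2}\in L_3(Q(1))$, it follows that
$$I\leq cX^{\frac12}+cI^{\frac12}\Big(\int_{Q(1)}(1+|\ov|^2)r^{-\frac12}dz\Big)^{\frac12}\leq cKI^{\frac12}.$$
Therefore, $\|w\|_{2,Q(1/2)}\leq X^{1/2}\leq cK$. By Lemma \ref{max}(a) with $p=2$, we have $w\leq cK^{17/2}$ in $Q(1/4)$, that is,
$$\sigma^2\leq\big(1-\exp(-cK^{\frac{17}2})\big)\lambda^2\qquad\mbox{in }Q(1/4).$$
It remains to let $\lambda\downarrow\Sigma(1)$.\qed

\section{Proof of Proposition \ref{small}}

\noindent{\bf Step 1.} {\it Improvement of a bound on the velocity.} The point of the next lemma is that its conclusion does not involve $N$. The number $n$ is taken from Lemma \ref{bounded}.

\begin{lemma}\label{improve}
Let $N\geq L\geq2$ and $F(z_0,1)\leq L$. Suppose that $|v|\leq N$ and $|\sigma|\leq N^{-5n}$ in $Q(z_0,1)$. Then $|v|\leq c_1L^8$ in $Q(z_0,1/8)$, where $c_1\geq1$ is an absolute constant.
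\end{lemma}

\begin{proof}
Put $P=N^n$. By Lemma \ref{bounded}(ii) and \eqref{pointwise}, the gradients of $v_\theta$ and $v_\theta/r$ are bounded by $P$ in $Q(z_0,3/4)$, and $\Gamma$ and $\nabla\Gamma$ are bounded there. Given $(x,t)\in Q(z_0,1/2)$ off the axis, compare it with the point $(x+P^{-2}e_r,t)$, at which $r\geq P^{-2}$ and $|\sigma|\leq P^{-5}$. This gives
\begin{equation}\label{swirl}
|v_\theta|+|v_\theta|/r\leq2P^4P^{-5}+2P^{-2}P=4/P\qquad\mbox{in }Q(z_0,1/2).
\end{equation}

Let $\gamma-1$ be the distance from $x_0$ to the axis, so that $r\leq\gamma\leq2+r$ in $B(x_0,1)$. By \eqref{eqs} and \eqref{swirl},
$$|\LL_-(\gamma\Gamma)|\leq2(2+r)\frac{|v_\theta|}r\,P\leq16\qquad\mbox{in }Q(z_0,1/2).$$
Thus Lemma \ref{max}(b) applies to $u=\pm\gamma\Gamma-16(t-t_0+1)$ with $K=2L^{1/3}$. We have $u_+\leq(1+2/r)|\omega_\theta|$, so H\"older's inequality and \eqref{energy} give
$$\|u_+\|_{2/3,Q(z_0,1/2)}\leq\|1+2/r\|_{1,Q(z_0,1/2)}\|\omega_\theta\|_{2,Q(z_0,1/2)}\leq cL^{\frac12}.$$
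Taking $p=2/3$, we find
$$|\omega_\theta|\leq\gamma|\Gamma|\leq16+cL^{\frac{15}2}L^{\frac12}\leq cL^8\qquad\mbox{in }Q(z_0,1/4).$$
Finally, $-\Delta\ov={\rm curl}\,(\omega_\theta e_\theta)$. The interior estimate for the Laplace operator and \eqref{energy} imply, for a.a.\ $t\in]t_0-1/16,t_0[$,
$$\|\ov\|_{\infty,B(x_0,1/8)}\leq c\|\omega_\theta\|_{\infty,B(x_0,1/4)}+c\|\ov\|_{2,B(x_0,1/4)}\leq cL^8.$$
Together with \eqref{swirl}, this proves the lemma.
\end{proof}

\medskip\noindent{\bf Step 2.} {\it Choice of a cylinder.} Let $\varrho(z)=\max\{|x|,|t|^{1/2}\}$, so that $Q(s)=\{t<0,\ \varrho<s\}$. The function $\varrho$ has Lipschitz constant $1$ in the parabolic metric. Hence, by (P2), the set $\varrho(S)\subset\mathbb R$ has Lebesgue measure zero. Define a measure on the line by
$$\mu(J)=\int_{Q(1/2)\cap\{\varrho\in J\}}|\nabla v|^2dz.$$
Its total mass is at most $cG$ by \eqref{energy}. The weak type $(1,1)$ inequality for the Hardy-Littlewood maximal function provides a number $s\in]1/8,1/4[$, $s\notin\varrho(S)$, such that
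\begin{equation}\label{maximal}
\mu([s-h,s+h])\leq cGh\qquad\mbox{for all }h>0.
\end{equation}

Put $d(z)=s-\varrho(z)$. Let $z\in Q(s)$ and $d(z)\leq R\leq1/4$. The cylinder $Q(z,R)$ lies in $Q(1/2)\cap\{|\varrho-s|\leq2R\}$, and therefore $E(z,R)\leq cG$ by \eqref{maximal}. Lemma \ref{scaled} then gives
$$F(z,\kappa R)\leq\tfrac14F(z,R)+cG\big(1+F(z,R)\big)^{\frac12}\leq\tfrac12F(z,R)+cG^2.$$
We iterate, starting from $F(z,1/4)\leq16G$, down to the last radius $\kappa^j/4$ that is not less than $d(z)$. That radius is comparable with $d(z)$. Hence, with a suitable $c\geq1$,
\begin{equation}\label{Whitney}
F(z,d(z)/2)\leq L:=cG^2\qquad\mbox{for all }z\in Q(s).
\end{equation}

\medskip\noindent{\bf Step 3.} {\it Continuity argument.} Put $N=4c_1L^8=cG^{16}$. Since $G\geq2$, there is an absolute $m$ for which $G^{-m}\leq N^{-5n}$. This is our choice of $m$.

In the set $\{t<0,\ \varrho\leq s\}$, consider the subset $Z$ of those points which either belong to $S$ or satisfy $d|v|\geq N$. It is relatively closed, because $S$ is, and because $d|v|$ is continuous outside $S$. It does not meet $\{\varrho=s\}$, where $d=0$ and there are no points of $S$.

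Suppose that $Z$ is not empty. Then it contains a point $z_0\in Q(s)$ with the smallest time coordinate. Let $R=d(z_0)/2$. The cylinder $Q(z_0,R)$ lies in $Q(s)$ and contains no points of $Z$, and $d\geq R$ in it. Thus $R|v|\leq N$ in $Q(z_0,R)$, and $z_0\notin S$ by Lemma \ref{bounded}(i). In view of \eqref{Whitney}, Lemma \ref{improve} applies to this cylinder after rescaling. Since $v$ is continuous at $z_0$, we obtain
$$d(z_0)|v(z_0)|=2R|v(z_0)|\leq2c_1L^8=N/2.$$
This contradicts $z_0\in Z$. So, $d|v|<N$ throughout $Q(s)$, and $|v|\leq16N$ in $Q(1/16)$.\qed

\section{Proof of Theorem \ref{main}}

By \eqref{hyp}, for all large $k$,
$$cK^{\frac{17}2}(4^{-k})\leq C\ln^{\frac{17}{18}}k\leq\tfrac12\ln k.$$
Proposition \ref{decay} then gives $\Sigma^2(4^{-k-1})\leq(1-k^{-1/2})\Sigma^2(4^{-k})$. Multiplying these inequalities, we find, for small $R$,
\begin{equation}\label{Sigma}
\Sigma(R)\leq C\exp\big(-c\ln^{\frac12}(1/R)\big).
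\end{equation}

Next, we estimate $F(R)=F(0,R)$. By \eqref{pointwise}, $|v_\theta|^3\leq|\sigma||v||\nabla v|$. So, \eqref{H} and \eqref{energy} give
$$H(R/2)\leq cK^3(R)+c\Sigma(R)A^{\frac12}(R/2)E^{\frac12}(R/2)\leq cK^3(R)+c\Sigma(R)(1+F(R)).$$
Since $\Sigma(R)\to0$, it follows from \eqref{iter} and \eqref{hyp} that, for all $R$ not exceeding some $R_0$,
$$F(\kappa R)\leq\tfrac12F(R)+cK^3(R)\leq\tfrac12F(R)+C\ln(1/R).$$
By induction, $F(R_j)\leq C_1j$ for $R_j=\kappa^jR_0$, $j\geq1$, and some $C_1\geq2$. On the other hand, \eqref{Sigma} shows that $\Sigma(R_j)\leq Ce^{-c\sqrt j}\leq(C_1j)^{-m}$ for large $j$. Fix such a $j$, rescale $Q(R_j)$ to $Q(1)$, and apply Proposition \ref{small} with $G=C_1j$. We conclude that $v$ is bounded in $Q(R_j/16)$, so the origin is a regular point.\qed

\end{document}
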